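\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Unimodality of totally symmetric and descending plane partitions]{Unimodality of totally symmetric and\\ descending plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating functions of plane partitions and of symmetric plane partitions in a box are unimodal because they are characters of $\mathfrak{sl}_2$. No such explanation is known for the product formulas that count totally symmetric, descending, and cyclically symmetric plane partitions. We decide unimodality for all three when the order $n$ is large. The lattice of totally symmetric plane partitions is rank-unimodal. The generating function of descending plane partitions, which is the $q$-analogue of the number of alternating sign matrices, is unimodal once its first and last coefficients are removed. In contrast, the generating function of cyclically symmetric plane partitions has on the order of $n^3$ peaks. The proofs use the Circle Method, uniformly in both parameters, and also give all higher Tur\'an inequalities away from boundedly many coefficients.
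\end{abstract}

\maketitle

\section{Introduction and statement of results}

Many partition polynomials are unimodal for algebraic reasons. The classical examples are the Gaussian polynomials and the product $(1+q)(1+q^2)\cdots(1+q^n)$. The latter was treated by Hughes \cite{Hughes} and is central to Stanley's solution of the Erd\H{o}s--Moser problem \cite{StanleyWeyl}. Odlyzko and Richmond \cite{OR} showed that such results can also be reached analytically. Their approach applies where no algebraic structure is available, as in the work of Almkvist \cite{Almkvist}, whose conjecture was recently proved by Mao, Shi, and Zhu \cite{MSZ}.

This paper concerns the corresponding problem for plane partitions. Let $[n]:=\{1,\dots,n\}$. A \emph{plane partition} in the $n$-cube is an order ideal of $[n]^3$. Put $\hgt(x):=x_1+x_2+x_3-2$. MacMahon showed that plane partitions, counted by size, have the generating function
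\[
P_n(q):=\prod_{x\in[n]^3}\frac{1-q^{\hgt(x)+1}}{1-q^{\hgt(x)}}.
\]
Up to normalization, this is the character of a representation of $\mathfrak{sl}_{2n}$ restricted to a principal $\mathfrak{sl}_2$. Symmetric plane partitions are related in the same way to orthogonal Lie algebras. This gives the following.

\begin{theorem}[see \cite{Proctor,StanleySurvey}]\label{thm:known}
The polynomial $P_n$ is unimodal. So is the generating function of symmetric plane partitions in the $n$-cube, counted by their number of $S_2$-orbits.
\end{theorem}

Three further product formulas are among the best known results on plane partitions (see \cite{StanleySym}). A plane partition is \emph{totally symmetric} if it is invariant under all permutations of the coordinates, and \emph{cyclically symmetric} if it is invariant under the cyclic ones. Andrews and Robbins conjectured, and Koutschan, Kauers, and Zeilberger \cite{KKZ} proved, that totally symmetric plane partitions, counted by their number of $S_3$-orbits, have the generating function
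\begin{equation}\label{eq:T}
T_n(q)=\sum_m T(m,n)q^m:=\prod_{1\le x_1\le x_2\le x_3\le n}\frac{1-q^{\hgt(x)+1}}{1-q^{\hgt(x)}}.
\end{equation}
This is the rank generating function of the lattice of totally symmetric plane partitions. Equivalently, $T(m,n)$ is the number of shifted $3$-uniform hypergraphs with $n+2$ vertices and $m$ edges. The same count for graphs on $n+1$ vertices gives Hughes' product.

Mills, Robbins, and Rumsey \cite{MRR} proved the other two formulas. The first, conjectured by Macdonald, counts cyclically symmetric plane partitions by size:
\begin{equation}\label{eq:C}
C_n(q)=\sum_m C(m,n)q^m:=\prod_{\eta}\frac{1-q^{|\eta|(\hgt(\eta)+1)}}{1-q^{|\eta|\hgt(\eta)}},
\end{equation}
where $\eta$ runs over the orbits of the cyclic group on $[n]^3$. The second, conjectured by Andrews \cite{Andrews}, counts \emph{descending plane partitions} with entries at most $n$ by the sum of their entries. With $(q;q)_k:=\prod_{s=1}^k(1-q^s)$, it reads
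\begin{equation}\label{eq:D}
D_n(q)=\sum_m D(m,n)q^m:=\prod_{j=0}^{n-1}\frac{(q;q)_{3j+1}}{(q;q)_{n+j}}.
\end{equation}
The value $D_n(1)$ is also the number of $n\times n$ alternating sign matrices.

The polynomials $T_n$, $C_n$, and $D_n$ are palindromic, of degrees $\binom{n+2}3$, $n^3$, and $\frac13(n^3-n)$. The representation theory behind Theorem \ref{thm:known} does not cover them.

\begin{question}\label{q:main}
Does Theorem \ref{thm:known} extend to $T_n$, $D_n$, and $C_n$?
\end{question}

We know of no earlier answer, and of no published conjecture as to what the answer should be.

\begin{example*}
In small cases $T_n$ is unimodal, while both $D_n$ and $C_n$ oscillate.
\begin{center}
\begin{tabular}{c|ccccccccccccc}
$m$&0&1&2&3&4&5&6&7&8&9&10&11&\dots\\ \hline
$T(m,4)$&1&1&1&2&3&3&4&5&5&5&6&5&\dots\\
$D(m,4)$&1&0&1&1&2&2&3&2&4&3&4&3&\dots\\
$C(m,2)$&1&1&0&0&1&0&0&1&1&&&&
\end{tabular}
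\end{center}
\end{example*}

Limit laws for the coefficients of products of this kind were studied by Hwang and Zacharovas \cite{HZ} and, in a finer form, by Th\"ale and Tuchel \cite{TT}. A central or local limit theorem does not decide Question \ref{q:main}. The variances here have order $n^4$, so near the middle one must compare neighbouring coefficients with relative precision $n^{-4}$, and one must also reach the extreme tails.

Our main result answers the question for the first two families when $n$ is large.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that the following hold for all $n\ge n_0$.
\begin{enumerate}
\item The polynomial $T_n$ is unimodal. More precisely,
\[
T(0,n)=T(1,n)=T(2,n)<T(3,n)<\dots<T\left(\left\lfloor\tfrac12\tbinom{n+2}3\right\rfloor,n\right).
\]
\item The polynomial $D_n$ is unimodal apart from its first and last coefficients. More precisely,
\[
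D(0,n)>D(1,n)<D(2,n)=D(3,n)<D(4,n)<\dots<D\left(\tfrac16(n^3-n),n\right).
\]
\end{enumerate}
\end{theorem}

Thus the oscillation of $D_n$ dies out. The oscillation of $C_n$ persists throughout the range.

\begin{theorem}\label{thm:cyclic}
There is a constant $K$ such that, whenever $K\le m\le n^3-K$, one of the three differences
\[
C(m+j+1,n)-C(m+j,n),\qquad j\in\{0,1,2\},
\]
is positive and another is negative. In particular, $C_n$ has at least $\frac16n^3-O(1)$ peaks.
\end{theorem}

Both theorems come from a uniform analysis of the coefficients, which also gives the following.

\begin{theorem}\label{thm:jensen}
Let $F_n(q)=\sum_m a(m,n)q^m$ be one of $T_n$, $D_n$, $C_n$, and let $N_n$ be its degree. Put $\ell:=1$ in the first two cases and $\ell:=3$ in the third.
\begin{enumerate}
\item Let $f_n(z):=\log F_n(e^{-z})$, and let $t\ge0$ solve $f_n'(t)=-m$. As $m\to\infty$, uniformly in all $n$ with $m\le N_n/2$,
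\[
a(m,n)\sim\frac{F_n(e^{-t})e^{mt}}{\sqrt{2\pi f_n''(t)}}.
\]
\item For each $d\in\N$ there is a constant $K_d$ such that the Jensen polynomial
\[
J^d_{m,n}(x):=\sum_{j=0}^d\binom dj a(m+\ell j,n)x^j
\]
has $d$ distinct real zeros whenever $K_d\le m\le N_n-K_d$.
\end{enumerate}
\end{theorem}

The case $d=2$ says that, apart from boundedly many coefficients at each end, $T_n$ and $D_n$ are strictly log-concave, and so is $C_n$ along each residue class modulo $3$. The table shows that the ends must be excluded, and that part (2) of Theorem \ref{thm:main} fails for $n=4$. Our proof uses compactness and gives no numerical value of $n_0$, so we leave the following open.

\begin{question}
Is $T_n$ unimodal for every $n$? Is the lattice of totally symmetric plane partitions Sperner?
\end{question}

The proof starts from the observation that, to leading order, each of the three polynomials is a fractional power of $P_n(q^\ell)$. They therefore share one limit function $\Phi$. The main point is to show that $\re\Phi$ has a \emph{strict} maximum at the real point of every vertical line in the closed right half-plane. Positivity of coefficients gives the weak inequality for boxes of every shape, and we obtain strictness by deforming the cube into a nearby box. The Circle Method then handles all $m$ beyond a constant, and the remaining $m$ are treated through coloured partitions. The use of Hermite polynomials to prove real-rootedness of Jensen polynomials is due to Griffin, Ono, Rolen, and Zagier \cite{GORZ}.

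Section \ref{sec:prelim} compares the generating functions with $P_n$ and studies $\Phi$. Section \ref{sec:circle} contains the minor and major arc estimates. We deduce Theorems \ref{thm:cyclic} and \ref{thm:jensen} in Section \ref{sec:jensen}, and Theorem \ref{thm:main} in Section \ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generating functions}
To a finite product $F(q)=\prod_{s\ge1}(1-q^s)^{-e(s)}$ we attach its \emph{exponent polynomial} $G(q):=\sum_s e(s)q^s$. For $|q|<1$ we have $\log F(q)=\sum_{r\ge1}G(q^r)/r$. In particular, MacMahon's generating function $P_{n_1,n_2,n_3}$ for an $n_1\times n_2\times n_3$ box, which is the product defining $P_n$ taken over that box, satisfies
\begin{equation}\label{eq:logP}
\log P_{n_1,n_2,n_3}(q)=\sum_{r\ge1}\frac{q^r(1-q^{rn_1})(1-q^{rn_2})(1-q^{rn_3})}{r(1-q^r)^2}.
\end{equation}
For $q=e^{-x-i\theta}$ we have $|1-q|^2/|q|=4\sinh^2(x/2)+4\sin^2(\theta/2)$. Hence, for $x>0$, the $r$-th term of \eqref{eq:logP} has modulus at most
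\begin{equation}\label{eq:term}
\frac{8}{r\left(r^2x^2+4\sin^2(r\theta/2)\right)}.
\end{equation}

Write $x_+:=\max(x,0)$. The exponent polynomial of $P_n$ is $q(1-q^n)^3/(1-q)^2$, whose coefficients are
\[
E_n(s):=s-3(s-n)_++3(s-2n)_+-(s-3n)_+.
\]
Note that $|E_n(s)|\le\min(s,n)$.

\begin{definition*}
Let $\kappa>0$ and $\ell\in\N$. A sequence of polynomials $F_n$ has \emph{type} $(\kappa,\ell)$ if $F_n(1)\ne0$ and there are a constant $B\ge1$ and integers $e_n(s)$, vanishing for $s>Bn$, such that
\[
F_n(q)=\prod_{s\ge1}(1-q^s)^{-e_n(s)},\qquad \left|e_n(s)-\kappa\mathbf 1_{\ell\mid s}E_n(s/\ell)\right|\le B\quad\text{for all }s,n.
\]
\end{definition*}

\begin{lemma}\label{lem:type}
The sequences $T_n$, $D_n$, and $C_n$ have types $(\frac16,1)$, $(\frac13,1)$, and $(\frac13,3)$, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, the exponent polynomial of $T_n$ is $q(1-q)$ times the Gaussian polynomial $\binom{n+2}{3}_q$, that is,
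\begin{equation}\label{eq:GT}
\frac{q(1-q^n)(1-q^{n+1})(1-q^{n+2})}{(1-q^2)(1-q^3)}.
\end{equation}
By \eqref{eq:D}, that of $D_n$ is
\begin{equation}\label{eq:GD}
\sum_{j=0}^{n-1}\frac{q^{3j+2}-q^{n+j+1}}{1-q}=\frac{q^2(1-q^{n-1})(1-q^n)(1-q^{n+1})}{(1-q)(1-q^3)}.
\end{equation}
For $s\in\Z$, the coefficients of $q^s$ in the reciprocals of the two denominators are $s_+/6+O(1)$ and $s_+/3+O(1)$. Expanding the numerators gives the first two claims.

Next let $\chi$ be the non-trivial character modulo $3$. The orbits of size one in \eqref{eq:C} contribute
\[
A_n(q):=\prod_{j=1}^n\frac{1-q^{3j-1}}{1-q^{3j-2}}=\prod_{s\le3n}(1-q^s)^{-\chi(s)}.
\]
All other orbits have size three, so
\begin{equation}\label{eq:CA}
C_n(q)=A_n(q)Y_n(q^3),
\end{equation}
where $Y_n$ is a finite product of the same kind with $Y_n^3=P_n/A_n$. This gives the third claim.
\end{proof}

Let $F_n$ have type $(\kappa,\ell)$. Since $F_n(1)\neq 0$, we have $\sum_se_n(s)=0$. The zeros of $F_n$ are roots of unity of order at most $Bn$, different from $1$. Hence $F_n$ is palindromic and is positive on $[0,\infty)$. Its degree is $N_n=-\sum_s se_n(s)=O(n^3)$. The function $f_n(z):=\log F_n(e^{-z})$ is holomorphic on the union of the half-plane $\re z>0$ and the disc $|z|<2\pi/(Bn)$, where we take the branch that is real on the real axis.

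\subsection{The limit function}
For $a,b,c>0$ and $x\ge0$, let
\begin{multline*}
E_{a,b,c}(x):=x-(x-a)_+-(x-b)_+-(x-c)_+\\
+(x-a-b)_++(x-a-c)_++(x-b-c)_+-(x-a-b-c)_+.
\end{multline*}
This function vanishes for $x\ge a+b+c$, and its Laplace transform is $w^{-2}(1-e^{-aw})(1-e^{-bw})(1-e^{-cw})$. In particular, its integral is zero. For $\re w>0$ define
\begin{equation}\label{eq:Phi}
\Phi_{a,b,c}(w):=\sum_{r\ge1}\frac{(1-e^{-raw})(1-e^{-rbw})(1-e^{-rcw})}{r^3w^2}=-\int_0^\infty E_{a,b,c}(x)\log(1-e^{-xw})\,dx,
\end{equation}
and put $\Phi:=\Phi_{1,1,1}$.

\begin{lemma}\label{lem:real}
The function $\Phi$ extends holomorphically to $|w|<2\pi/3$. On $[0,\infty)$ we have $\Phi>0$, $\Phi'<0$, and $\Phi''>0$.
\end{lemma}

\begin{proof}
We have $E_{1,1,1}=\beta'$, where $\beta$ is the density of the sum of three independent uniform variables on $[0,1]$. Integration by parts gives
\[
\Phi(w)=\int_0^3\frac{\beta(x)}{x}\cdot\frac{xw}{e^{xw}-1}\,dx.
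\]
The function $u/(e^u-1)=\frac u2\coth\frac u2-\frac u2$ is holomorphic for $|u|<2\pi$. On $[0,\infty)$ it is positive, with negative first derivative and positive second derivative.
\end{proof}

We also need boundary values on the imaginary axis. Let $g(z):=(1-e^{-z})/z$, and for $\re w\ge0$ put
\[
\lambda_w(x):=\log|xg(xw)|,\qquad U_{a,b,c}(w):=-\int_0^\infty E_{a,b,c}(x)\lambda_w(x)\,dx,\qquad U:=U_{1,1,1}.
\]
Since $E_{a,b,c}$ has integral zero, $U_{a,b,c}=\re\Phi_{a,b,c}$ for $\re w>0$. On bounded sets, $\log|g(z)|$ is the sum of a continuous function and finitely many terms $\log|z-2\pi ij|$ with $j\ne0$. The logarithmic potential of a bounded density on an interval is continuous. Hence $U_{a,b,c}$ is continuous on $\re w\ge0$.

The following inequality is the key to the minor arcs.

\begin{proposition}\label{prop:strict}
For $\tau\ge0$ and real $y\ne0$, we have $U(\tau+iy)<\Phi(\tau)$.
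\end{proposition}

\begin{proof}
Put $w:=\tau+iy$. We first claim that, for all $a,b,c>0$,
\begin{equation}\label{eq:weak}
U_{a,b,c}(w)\le U_{a,b,c}(\tau).
\end{equation}
If $\tau>0$, then \eqref{eq:logP}, \eqref{eq:term}, and dominated convergence give
\[
n^{-2}\log P_{\lfloor an\rfloor,\lfloor bn\rfloor,\lfloor cn\rfloor}(e^{-w/n})\longrightarrow\Phi_{a,b,c}(w),
\]
and likewise at $\tau$. These polynomials have non-negative coefficients, which proves \eqref{eq:weak}. The case $\tau=0$ follows by continuity.

Suppose that $y\in2\pi\Z$. For $\tau>0$, the series in \eqref{eq:Phi} shows that $w^2\Phi(w)=\tau^2\Phi(\tau)$. Thus $U(w)\le\tau^2\Phi(\tau)/(\tau^2+y^2)$, and by continuity this also holds for $\tau=0$. Since $\Phi(\tau)>0$, the claim follows.

Now suppose that $y\notin2\pi\Z$. The function $\mu:=\lambda_w-\lambda_\tau$ is continuous from $(0,\infty)$ to $[-\infty,\infty)$. Moreover, $\mu(1)$ is finite and
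\begin{equation}\label{eq:mu}
\mu(2)-\mu(1)=\log\frac{|1+e^{-w}|}{1+e^{-\tau}}<0.
\end{equation}
For $0\le\eps<1$, let
\[
\Delta(\eps):=U_{1+\eps,1-\eps,1}(\tau)-U_{1+\eps,1-\eps,1}(w)=\int_0^\infty E_{1+\eps,1-\eps,1}(x)\mu(x)\,dx.
\]
By \eqref{eq:weak}, $\Delta(\eps)\ge0$. Directly from the definition,
\[
E_{1+\eps,1-\eps,1}(x)-E_{1,1,1}(x)=(\eps-|x-2|)_+-(\eps-|x-1|)_+.
\]
Therefore
\[
\Delta(\eps)-\Delta(0)=\int_{-\eps}^\eps(\eps-|x|)\left(\mu(2+x)-\mu(1+x)\right)dx.
\]
By \eqref{eq:mu}, this is negative for small $\eps>0$. Hence $\Delta(0)>\Delta(\eps)\ge0$, as required.
\end{proof}

\section{The Circle Method}\label{sec:circle}

Throughout this section, $F_n(q)=\sum_ma(m,n)q^m$ has type $(\kappa,\ell)$.

\subsection{The setup}\label{sec:setup}
Let $1\le m\le N_n/2$. We have $-f_n'(0)=N_n/2$, and
\[
-f_n'(x)=\sum_s\frac{se_n(s)}{e^{sx}-1}\longrightarrow0\qquad(x\to\infty).
\]
So there is a smallest $t=t(m,n)\ge0$ with $f_n'(t)=-m$. For our three families the solution is unique, since their coefficients are non-negative.

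Consider any sequence of such pairs $(m,n)$ with $m\to\infty$. Then $n\to\infty$. Also $t\to0$, because $|e_n(s)|\le(\kappa+B)s$ makes the sum above bounded when $x$ is bounded away from $0$. We call the sequence \emph{regular} if it falls under one of two cases, and we then define $L$, $\tau$, and $\varphi$ as follows.
\begin{enumerate}
\item[(I)] The product $nt$ has a finite limit $\tau$. Put $L:=n$ and $\varphi:=\Phi$.
\item[(II)] We have $nt\to\infty$. Put $L:=1/t$, $\tau:=1$, and $\varphi(w):=\zeta(3)/w^2$.
\end{enumerate}
In both cases $L\to\infty$ and $Lt\to\tau$.

Every sequence with $m\to\infty$ has a regular subsequence. So, to prove that a statement holds for all pairs with $K\le m\le N_n/2$, for some constant $K$, it suffices to show that it holds along some subsequence of each regular sequence. From now on we fix a regular sequence. Limits are taken along it, inequalities are asserted for its late terms, and implied constants may depend on it.

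For $|q|=e^{-x}<1$ we have $\sum_s|\log(1-q^s)|\le\zeta(2)/x$. The definition of type therefore gives
\begin{equation}\label{eq:compare}
\log F_n(q)=\kappa\log P_n(q^\ell)+O(1/x).
\end{equation}
By \eqref{eq:logP}, \eqref{eq:term}, and dominated convergence,
\begin{equation}\label{eq:Plimit}
L^{-2}\log P_n(e^{-w/L})\longrightarrow\varphi(w)
\end{equation}
locally uniformly for $\re w>0$.

\begin{lemma}\label{lem:limit}
We have $L^{-2}f_n(w/L)\to\kappa\varphi(\ell w)$ uniformly on a complex neighbourhood of $\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:compare} and \eqref{eq:Plimit}, the convergence is locally uniform for $\re w>0$. It remains to treat $\tau=0$, where $L=n$. Since $\sum_se_n(s)=0$, we have for $|w|<1/(B\ell)$
\[
f_n(w/n)=-\sum_{s\le Bn}e_n(s)\left(\log(s/n)+\log g(sw/n)\right).
\]
Here $e_n(s)=O(n)$ and $|sw/n|\le1$, so the sum is $O(n^2)$. Vitali's theorem and Lemma \ref{lem:real} finish the proof.
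\end{proof}

\subsection{Minor arc bounds}
The major arcs are centred at the $\ell$-th roots of unity and have length of order $1/L$. On the rest of the circle we have the following bound.

\begin{proposition}\label{prop:minor}
For every $\delta>0$ there is a $c>0$ such that
\[
\left|F_n(e^{-t-i\theta})\right|\le e^{-cL^2}F_n(e^{-t})\qquad\text{whenever}\quad\dist\left(\theta,\tfrac{2\pi}\ell\Z\right)\ge\frac\delta L.
\]
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:limit}, after passing to a subsequence there are angles $\theta$ in the stated range with
\begin{equation}\label{eq:contra}
\Lambda:=\liminf L^{-2}\log\left|F_n(e^{-t-i\theta})\right|\ge\kappa\varphi(\ell\tau)>0.
\end{equation}
By a diagonal argument, we may assume for each $r\in\Z$ that $L\dist(r\ell\theta,2\pi\Z)$ is either bounded or tends to infinity. The $r$ of the first kind form a subgroup $h\Z$ of $\Z$, with $h\ge0$. If $h\ge1$, we may further assume that $h\ell\theta\equiv(y+o(1))/L\pmod{2\pi}$ for some $y\in\R$. If $h=1$, then $|y|\ge\ell\delta$.

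Let $x>0$ satisfy $Lx\to u>0$, and put $p:=e^{-\ell(x+i\theta)}$. Consider the series \eqref{eq:logP} for $\log P_n(p)$. By \eqref{eq:term}, its $r$-th term is $O(L^2/r^3)$, and it is $o(L^2)$ for each fixed $r\notin h\Z$. So the terms with $r\notin h\Z$ have sum $o(L^2)$. If $h\ge1$, the other terms sum to exactly $\frac1h\log P_n(p^h)$. By \eqref{eq:compare} and \eqref{eq:Plimit},
\begin{equation}\label{eq:W}
L^{-2}\log\left|F_n(e^{-x-i\theta})\right|\longrightarrow W(u):=
\begin{cases}0&\text{if }h=0,\\ \frac\kappa h\re\varphi(h\ell u+iy)&\text{if }h\ge1.\end{cases}
\end{equation}

If $\tau>0$, we take $x=t$ and get $\Lambda=W(\tau)$. If $\tau=0$, then $L=n$, and $W$ extends continuously to $u=0$ with $U$ in place of $\re\varphi$. For real $\alpha$, the function $e^{x}|1-e^{-x-i\alpha}|^2=2\cosh x-2\cos\alpha$ increases for $x\ge0$. All zeros of $F_n$ lie on the unit circle, so $e^{N_nx/2}|F_n(e^{-x-i\theta})|$ increases as well. We compare $t$ with $x=u/n$, for fixed $u>0$. Since $N_n=O(n^3)$, \eqref{eq:W} gives $\Lambda\le W(u)+O(u)$. Letting $u\to0$, we see that $\Lambda\le W(\tau)$ in all cases.

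It remains to check that $W(\tau)<\kappa\varphi(\ell\tau)$, which contradicts \eqref{eq:contra}. This is clear for $h=0$. On each relevant vertical line, $\re\varphi$ has a strict maximum at the real point. This is Proposition \ref{prop:strict} in case (I), and is immediate in case (II). This settles $h=1$, since then $y\ne0$. For $h\ge2$ it gives $W(\tau)\le\frac\kappa h\varphi(h\ell\tau)\le\frac\kappa2\varphi(\ell\tau)$, because $\varphi$ is positive and decreasing.
\end{proof}

\subsection{The major arc at $q=1$}
By Lemma \ref{lem:limit} and Cauchy's estimates, for small $\delta>0$,
\begin{equation}\label{eq:derivs}
f_n''(t)\sim\kappa\ell^2\varphi''(\ell\tau)L^4,\qquad f_n'''(z)=O(L^5)\quad(|z-t|\le\delta/L).
\end{equation}
Here $\varphi''(\ell\tau)>0$, by Lemma \ref{lem:real} in case (I) and directly in case (II). We may thus put
\[
\sigma:=\sqrt{f_n''(t)}\asymp L^2,\qquad M:=\frac{F_n(e^{-t})e^{mt}}{\sigma\sqrt{2\pi}}.
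\]
In all integrals below, $z:=t+i\theta$.

\begin{proposition}\label{prop:major}
Let $\delta>0$ be sufficiently small. Let $\psi$ be continuous functions on $|v|\le\delta\sigma/L$, one for each term of the sequence, that converge pointwise to $\psi_\infty$ and satisfy $|\psi(v)|\le He^{H|v|}$ for a constant $H$. Then
\[
\frac1{2\pi M}\int_{|\theta|\le\delta/L}F_n(e^{-z})e^{mz}\psi(\sigma\theta)\,d\theta\longrightarrow\frac1{\sqrt{2\pi}}\int_\R e^{-v^2/2}\psi_\infty(v)\,dv.
\]
Moreover, $\int_{|\theta|\le\delta/L}|F_n(e^{-z})e^{mz}|\,d\theta=O(M)$.
\end{proposition}

\begin{proof}
Since $f_n'(t)=-m$, Taylor's theorem and \eqref{eq:derivs} give, with $v:=\sigma\theta$,
\[
f_n(z)+mz-f_n(t)-mt=-\frac{v^2}2+O\left(\frac{|v|^3}L\right).
\]
On the arc, $|v|/L=O(\delta)$. So for small $\delta$ the real part of this expression is at most $-v^2/4$. As $\delta\sigma/L\to\infty$, both claims follow by dominated convergence.
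\end{proof}

\subsection{The major arcs at the cube roots of unity}
In this subsection $F_n=C_n$. Let $\omega:=e^{2\pi i/3}$. By \eqref{eq:CA},
\begin{equation}\label{eq:R}
C_n(\omega e^{-z})=R(z)C_n(e^{-z}),\qquad R(z):=\frac{A_n(\omega e^{-z})}{A_n(e^{-z})}.
\end{equation}
The next lemma shows that the arc at $\omega$ loses only a small power of $L$.

\begin{lemma}\label{lem:R}
We have $|R(t)|\asymp L^{-1/3}$. For small $\delta$, after passing to a subsequence, the functions $\psi(v):=R(t+iv/\sigma)/R(t)$ satisfy the hypotheses of Proposition \ref{prop:major}, with $\psi_\infty(v)=e^{bv}$ for some $b\in\mathbb C$.
\end{lemma}

\begin{proof}
For $3\nmid s$ we have $|1-\omega^se^{-st}|^2=1+e^{-st}+e^{-2st}$. This is monotone in $s$ and lies in $[1,3]$. The non-zero values of $\chi$ alternate, so $\log|A_n(\omega e^{-t})|=O(1)$.

Next let $I_s:=\int_s^{s+1}t(e^{tx}-1)^{-1}dx$, where the integrand means $1/x$ if $t=0$. These numbers are positive and decreasing, and $I_1\le1$. Hence
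\[
\log A_n(e^{-t})=\sum_{j=1}^nI_{3j-2}=\frac13\sum_{s=1}^{3n}I_s+O(1)=\frac13\log\sum_{s=0}^{3n}e^{-st}+O(1)=\frac13\log L+O(1).
\]
This proves the first claim.

For the second, consider the logarithm of $R$ given by
\[
\rho(z):=\sum_{s\le3n,\ 3\nmid s}\chi(s)\left(\log(1-e^{-sz})-\log(1-\omega^se^{-sz})\right).
\]
We claim that $\rho$ is holomorphic and $O(L)$ on the disc $|z-t|\le2\delta/L$. If $\tau>0$ and $\delta<\tau/4$, then $\re z\gg1/L$ on this disc, and the bound preceding \eqref{eq:compare} applies. If $\tau=0$ and $\delta\le1/9$, then $|sz|\le1$ for $s\le3n$, so each $\log(1-\omega^se^{-sz})$ is holomorphic and bounded. Since $\sum_{s\le3n}\chi(s)=0$, the remaining terms sum to $\sum_s\chi(s)(\log s+\log g(sz))$, which is holomorphic and $O(n)$.

Cauchy's estimates now give $\rho'(z)=O(L^2)$ and $\rho''(z)=O(L^3)$ for $|z-t|\le\delta/L$. Since $\sigma\asymp L^2$, we obtain
\[
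|\psi(v)|\le e^{O(|v|)},\qquad \psi(v)=\exp\left(\frac{i\rho'(t)}{\sigma}v+O\left(\frac{v^2}L\right)\right).
\]
Finally, we choose a subsequence on which the bounded quantity $i\rho'(t)/\sigma$ converges.
\end{proof}

\section{Jensen polynomials and proofs of Theorems \ref{thm:cyclic} and \ref{thm:jensen}}\label{sec:jensen}

We insert the estimates above into Cauchy's formula
\begin{equation}\label{eq:cauchy}
a(m+j,n)=\frac1{2\pi}\int_{-\pi}^\pi F_n(e^{-z})e^{(m+j)z}\,d\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:jensen}]
Fix $d\ge0$ and a regular sequence. If $F_n=C_n$, pass to the subsequence of Lemma \ref{lem:R}. For fixed $X\in\R$, put $x:=-e^{-\ell t}(1-\ell X/\sigma)$. By \eqref{eq:cauchy},
\[
\left(\frac\sigma\ell\right)^dJ^d_{m,n}(x)=\frac1{2\pi}\int_{-\pi}^\pi F_n(e^{-z})e^{mz}Q(\theta)^d\,d\theta,\qquad Q(\theta):=\frac\sigma\ell\left(1-e^{i\ell\theta}\right)+Xe^{i\ell\theta}.
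\]
The function $Q$ has period $2\pi/\ell$ and is $O(\sigma)$. It also satisfies $|Q(v/\sigma)|\le|v|+|X|$ and $Q(v/\sigma)\to X-iv$.

By Proposition \ref{prop:minor}, the minor arcs contribute $O(M\sigma^{d+1}e^{-cL^2})=o(M)$. If $F_n=C_n$, the arcs at $\omega$ and $\overline\omega$ give complex conjugate contributions. These are $O(M|R(t)|)=o(M)$ by \eqref{eq:R}, Lemma \ref{lem:R}, and Proposition \ref{prop:major}. Applying Proposition \ref{prop:major} to the arc at $1$, we find that
\begin{equation}\label{eq:hermite}
\frac1M\left(\frac\sigma\ell\right)^dJ^d_{m,n}\left(-e^{-\ell t}\left(1-\frac{\ell X}\sigma\right)\right)\longrightarrow\frac1{\sqrt{2\pi}}\int_\R(X-iv)^de^{-v^2/2}\,dv=\mathrm{He}_d(X),
\end{equation}
where $\mathrm{He}_d$ is the monic Hermite polynomial of degree $d$.

For $d=0$, \eqref{eq:hermite} says that $a(m,n)\sim M$. This proves (1), by the reduction in Section \ref{sec:setup}.

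For $d\ge1$, the polynomial $\mathrm{He}_d$ has $d$ simple real zeros, so it takes alternating signs at some $d+1$ points. By \eqref{eq:hermite}, so does $J^d_{m,n}$ for all late terms of the sequence. This proves (2) for $m\le N_n/2$. If $m>N_n/2$, put $m':=N_n-m-\ell d$. Since $F_n$ is palindromic, $J^d_{m,n}(x)=x^dJ^d_{m',n}(1/x)$. If $m'$ is large, then $J^d_{m',n}$ has $d$ distinct real zeros, which are non-zero by (1). Enlarging $K_d$ completes the proof.
\end{proof}

For $C_n$, the arcs at $\omega$ and $\overline\omega$ are negligible for the coefficients themselves. However, they dominate the first differences.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
By symmetry we may assume that $m\le n^3/2$. Fix a regular sequence, and pass to the subsequence of Lemma \ref{lem:R}. By \eqref{eq:cauchy},
\[
C(m+j+1,n)-C(m+j,n)=\frac1{2\pi}\int_{-\pi}^\pi C_n(e^{-z})e^{(m+j)z}(e^z-1)\,d\theta.
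\]
On the arc at $1$ we have $e^z-1=O(1/L)$, so this arc contributes $O(M/L)$ by Proposition \ref{prop:major}. The minor arcs also contribute $O(M/L)$. By \eqref{eq:R}, Lemma \ref{lem:R}, and Proposition \ref{prop:major}, the arc at $\omega$ contributes
\[
\frac{\omega^{-m-j}}{2\pi}\int_{|\theta|\le\delta/L}C_n(e^{-z})e^{(m+j)z}R(z)\left(\overline\omega e^z-1\right)d\theta=MR(t)\omega^{-m-j}\left((\overline\omega-1)e^{b^2/2}+o(1)\right),
\]
and the arc at $\overline\omega$ contributes the complex conjugate. Since $|R(t)|\asymp L^{-1/3}$, we conclude that
\[
\frac{C(m+j+1,n)-C(m+j,n)}{2M|R(t)|}=\re\left(\xi\omega^{-j}\right)+o(1),\qquad\xi:=\frac{R(t)}{|R(t)|}\omega^{-m}(\overline\omega-1)e^{b^2/2}.
\]
The modulus of $\xi$ is a positive constant. Among the three numbers $\re(\xi\omega^{-j})$, one is at least $|\xi|/2$ and one is at most $-|\xi|/2$. This proves the first claim.

It follows that any six consecutive differences in the stated range contain a rise followed by a fall. This gives the bound on the number of peaks.
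\end{proof}

\section{Coloured partitions and proof of Theorem \ref{thm:main}}\label{sec:final}

It remains to treat bounded $m$. In this range the coefficients do not depend on $n$.

\begin{lemma}\label{lem:small}
Let $n\ge4$. Then
\begin{gather*}
T(0,n)=T(1,n)=T(2,n)<T(3,n)<\dots<T(n,n),\\
D(0,n)>D(1,n)<D(2,n)=D(3,n)<D(4,n)<\dots<D(n,n).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:GT},
\[
(1-q)T_n(q)\equiv\prod_{s\ge3}(1-q^s)^{-e(s)}\pmod{q^{n+1}},
\]
where $e(s)$ is the number of solutions of $2i+3j=s-1$ in non-negative integers. Since $e(s)\ge1$ for $s\ge3$, the coefficient of $q^m$ on the right is positive for $m\ge3$. It vanishes for $m\in\{1,2\}$. This gives the first line.

By \eqref{eq:GD},
\[
D_n(q)\equiv\prod_{s\ge2}(1-q^s)^{-\lfloor(s+1)/3\rfloor}=1+q^2+q^3+\cdots\pmod{q^{n+1}}.
\]
So for $m\le n$, the number $D(m,n)$ counts partitions of $m$ into parts $s\ge2$, where each part $s$ carries one of the colours $1,\dots,\lfloor(s+1)/3\rfloor$. Let $3\le m<n$. Given such a partition of $m$, choose among its largest parts one of greatest colour, and increase it by one, keeping its colour. The result has a unique largest part, so this map is injective.

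The map is not surjective. If $m+1$ is even, it misses the partition into twos. If $m+1$ is odd, it misses the partition with one five of colour $2$ and all other parts equal to two, because a four can only have colour $1$. Hence $D(m,n)<D(m+1,n)$.
\end{proof}

The two ranges now fit together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F_n$ be $T_n$ or $D_n$. By Theorem \ref{thm:jensen} with $d=2$, there is a constant $K\ge4$, independent of $n$, such that $a(m,n)>0$ for $K\le m\le N_n-K$ and
\[
a(m+1,n)^2>a(m,n)a(m+2,n)\qquad(K\le m\le N_n-K-2).
\]
Thus the ratios $r_m:=a(m+1,n)/a(m,n)$ are strictly decreasing for $K\le m\le N_n-K-1$. Since $F_n$ is palindromic, $r_mr_{N_n-1-m}=1$. Therefore $r_m>1$ whenever $K\le m<(N_n-1)/2$, that is,
\[
a(K,n)<a(K+1,n)<\dots<a(\lfloor N_n/2\rfloor,n).
\]
For $n\ge K$, Lemma \ref{lem:small} supplies the required comparisons among $a(0,n),\dots,a(K,n)$. This proves the theorem.
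\end{proof}

\end{document}
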